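\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate,1]{label=\normalfont(\arabic*),leftmargin=25pt}
\setlist[description]{font=\sffamily,leftmargin=8pt,listparindent=\parindent}
\numberwithin{equation}{section}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\sZ}{\mathsf Z}
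\newcommand{\sh}{\mathsf h}

\title{A closed formula for $h^0(D)$ on all Burniat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a closed formula for the cohomology of an arbitrary divisor on an arbitrary Burniat surface $X$, $2\le K_X^2\le 6$. The main difficulty is the case $K_X^2=2$, where half of the divisor classes are not invariant under the Galois group of the bidouble cover. For these classes we prove that higher cohomology vanishes as soon as $D-\frac12K_X$ is nef. This also determines the semigroup of effective divisors. As an application, we show that $X$ has an Ulrich line bundle for some polarization if and only if $K_X^2\le4$.
\end{abstract}
\maketitle

\section{Introduction}

Burniat surfaces are minimal surfaces of general type with $p_g=q=0$ and $2\le K^2\le6$. Each of them is a $(\ZZ/2)^2$-cover $\pi\colon X\to Y$ of a weak del Pezzo surface with $K_Y^2=K_X^2$, ramified along twelve curves. Those with $K^2=6$ are called primary. We refer to \cite{BC} for their history.

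The Picard group of a primary Burniat surface was described by Alexeev and Orlov \cite{AO}. Alexeev \cite{Al} found its semigroup of effective divisors, and asked for a similar description when $2\le K^2\le5$. Cho \cite[Theorem~1.1]{Cho} gave an algorithm which computes $h^p(D)$ on a primary Burniat surface in time $O(d)$, where $d=(D.K_X)$, and noted the difficulty of finding a closed formula. Earlier, Coughlan \cite{Cou} had decomposed $\pi_*\cO_X(D)$ into line bundles when $K_X^2\ge3$. This reduces the computation of $h^p(D)$ to $Y$, and he used it to answer Alexeev's question in that range. His hypotheses fail for $K_X^2=2$, where the ramification curves do not generate $\Pic X$.

The goal of this article is a closed formula for every divisor on every Burniat surface. To state it, write $t_+=\max\{t,0\}$ and let
\[
\cE=\{e\in\Pic Y: e^2=(e.K_Y)=-1\},
\]
a set of at most $56$ elements. For a divisor $D$ on $X$ or on $Y$, put
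\[
D^\circ=D-\sum_N\Bigl\lceil\tfrac12(-D.N)_+\Bigr\rceil N,
\]
where $N$ runs over the (at most six) $(-2)$-curves of that surface. For $W\in\Pic Y\otimes\QQ$, put
\[
q_e(W)=(-W.e)_+,\qquad P(W)=W-\sum_{e\in\cE}q_e(W)\,e.
\]
A class on $Y$ is nef if and only if it is nonnegative on $\cE$ and on the $(-2)$-curves. For $M\in\Pic Y$, let $\phi(M)=\chi\bigl(Y,P(M^\circ)\bigr)$ if $P(M^\circ)$ is nef, and $\phi(M)=0$ otherwise. For a $(-1)$-curve $\Gamma\subset Y$, let $\cE_\Gamma\subset\cE$ consist of $\Gamma$ and the classes obtained by adding to $\Gamma$ distinct $(-2)$-curves which meet it.

We call $D\in\Pic X$ \emph{even} if $D=\pi^*M+S$, where $M\in\Pic Y$ and $S$ is a sum of distinct ramification curves, and \emph{odd} otherwise. An even class has exactly four such expressions. The four classes $M$ which occur, denoted $M_0,M_A,M_B,M_C$, are given by \eqref{eq:MI} below.

\begin{theorem}\label{thm:main}
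Let $X$ be a Burniat surface with $2\le K_X^2\le6$, and let $D\in\Pic X$.
\begin{enumerate}
\item If $D$ is even, which is always the case when $K_X^2\ge3$, then
\[
h^0(D)=\phi(M_0)+\phi(M_A)+\phi(M_B)+\phi(M_C).
\]
\item If $D$ is odd, let $W=\frac12(\pi_*D^\circ+K_Y)$. If $P(W)$ is not nef, then $h^0(D)=0$. If $P(W)$ is nef, then
\[
h^0(D)=\biggl(\chi(D^\circ)+\sum_\Gamma\Bigl\lfloor\frac12\sum_{e\in\cE_\Gamma}q_e(W)^2\Bigr\rfloor\biggr)_{\!+},
\]
where $\Gamma$ runs over the ten $(-1)$-curves of $Y$.
\end{enumerate}
\end{theorem}

Serre duality and Riemann--Roch then give $h^2(D)$ and $h^1(D)$. All three numbers are thus obtained in $O(1)$ arithmetic operations. Corollary~\ref{cor:primary} rewrites the primary case in the coordinates of \cite{Cho}.

Part (1) rests on two known ideas. One is Coughlan's decomposition. The other is the computation of $h^0$ on (weak) del Pezzo surfaces by Zariski decomposition \cite{BCDL,BrC}, which we make explicit on $Y$. Part (2) is the main new point. An odd class is not Galois invariant, so there are no eigensheaves to work with. We use the following vanishing theorem instead. It also settles the last case of Alexeev's question, and shows that negative curves do not suffice there.

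\begin{theorem}\label{thm:vanishing}
Let $K_X^2=2$.
\begin{enumerate}
\item If $D$ is odd and $D-\frac12K_X$ is nef, then $h^1(D)=h^2(D)=0$ and $h^0(D)>0$.
\item The semigroup of effective classes in $\Pic X$ has exactly $48$ minimal generators: the $16$ negative curves, and $32$ odd classes with $D^2=(D.K_X)=3$.
\end{enumerate}
\end{theorem}

A vector bundle $\mathcal F$ on $X$ is \emph{Ulrich} with respect to a very ample divisor $H$ if $\mathcal F(-H)$ and $\mathcal F(-2H)$ have no cohomology; see \cite{Be}. Cho proved that a primary Burniat surface has no Ulrich line bundle. Anghel and Chindea \cite{AC} proved that it has an Ulrich bundle of rank $2$ for every $H$. The second statement extends to all Burniat surfaces, but the first does not.

\begin{theorem}[see Section~\ref{sec:Ulrich}]\label{thm:Ulrich}
A Burniat surface $X$ has an Ulrich line bundle with respect to some very ample divisor if and only if $K_X^2\le4$. Every Burniat surface has an Ulrich bundle of rank $2$ with respect to every very ample divisor.
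\end{theorem}

\subsection*{Notations and Conventions}
\begin{enumerate}
\item We work over $\CC$. A Burniat surface is one of the covers in Section~\ref{sec:config}. We do not treat their deformations which are not of this form.
\item An equality of divisors means linear equivalence, except when we discuss their components and coefficients.
\item A divisor is \emph{cohomologically trivial} if $h^p(D)=0$ for all $p$. Note that $h^2(D)=0$ for effective $D$, because $p_g=0$.
\end{enumerate}

\section{Burniat configurations}\label{sec:config}

We follow \cite[Section~1]{Al}. Let $Y_0$ be the blow-up of $\mathbb P^2$ at three non-collinear points, with exceptional curves $\bar A_0,\bar B_0,\bar C_0$ and line class $\sh$. Put $\sh'=2\sh-\bar A_0-\bar B_0-\bar C_0$. The other three $(-1)$-curves are
\[
\bar A_3=\sh-\bar B_0-\bar C_0,\qquad \bar B_3=\sh-\bar C_0-\bar A_0,\qquad \bar C_3=\sh-\bar A_0-\bar B_0.
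\]
The six $(-1)$-curves form a hexagon of class $\sh+\sh'=-K_{Y_0}$. Choose distinct smooth curves
\[
\bar A_1,\bar A_2\in|\sh-\bar B_0|,\qquad \bar B_1,\bar B_2\in|\sh-\bar C_0|,\qquad \bar C_1,\bar C_2\in|\sh-\bar A_0|.
\]
Let $P_1,\dots,P_k$ be the points lying on three of these curves, and abbreviate $\bar A_i\cap\bar B_j\cap\bar C_l$ to $(ijl)$. Up to relabelling, either $P_1,\dots,P_k$ are the first $k$ points of the list
\[
(111),\quad(122),\quad(212),\quad(221)\qquad(0\le k\le4),
\]
or $k=2$, $P_1=(111)$ and $P_2=(222)$. Let $Y\to Y_0$ be the blow-up of these points, with exceptional curves $e_1,\dots,e_k$. From now on $\bar\sZ_i$, for $\sZ\in\{A,B,C\}$, denotes the strict transform on $Y$. We put $\kappa=-K_Y$. The twelve curves $\bar\sZ_i$ add up to $3\kappa$.

The Burniat surface is the cover $\pi\colon X\to Y$ with group $G=\{1,g_A,g_B,g_C\}$ branched along these twelve curves, where $\pi^*\bar\sZ_i=2\sZ_i$ and $g_\sZ$ fixes $\sZ_i$ pointwise. It satisfies $2K_X=\pi^*\kappa$ and $K_X^2=\kappa^2=6-k$. Let $\cR$ be the set of the twelve curves $\sZ_i$. Each $Z\in\cR$ is a smooth double cover of $\bar Z$, of genus $\bar Z^2+2$. In particular, $\sZ_0$ and $\sZ_3$ are elliptic. The curves $E_s=\pi^*e_s$ are smooth rational $(-4)$-curves. By \cite[Theorem~3.2]{BC},
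\begin{equation}\label{eq:tors}
\Tors\Pic X\simeq(\ZZ/2)^{6-k}\ \text{ if }k\le3,\qquad \Tors\Pic X\simeq(\ZZ/2)^3\ \text{ if }k=4.
\end{equation}

By Noether's formula, $X$ and $Y$ have the same Picard number. Hence
\[
D\longmapsto[D]:=\tfrac12\pi_*D
\]
is an isometry $\Pic X\otimes\QQ\to\Pic Y\otimes\QQ$. It identifies the nef cones, and also the effective cones. We regard $[D]$ as the numerical class of $D$. We have $[Z]=\bar Z$ for $Z\in\cR$, $[\pi^*M]=2M$ and $[K_X]=\kappa$. Riemann--Roch reads
\begin{equation}\label{eq:RR}
\chi(D)=1-\tfrac18\kappa^2+\tfrac12w(D)^2,\qquad\text{where } w(D):=[D]-\tfrac12\kappa.
\end{equation}

As $Y$ is a weak del Pezzo surface of degree at most $6$, its effective cone is spanned by its $(-1)$-curves and $(-2)$-curves \cite{DJT}. Every $e\in\cE$ is effective by Riemann--Roch. This gives the nefness test in the introduction. The next lemma is well known (cf.\ \cite{Al,KL}).

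\begin{lemma}\label{lem:curves}
The $(-2)$-curves of $Y$ are the branch curves through two of the points $P_s$, and they are pairwise disjoint. If $k=4$, the $(-1)$-curves are $e_1,\dots,e_4$ and the six sides of the hexagon, and $\cE$ is the disjoint union of the ten sets $\cE_\Gamma$.
\end{lemma}
\begin{proof}
A $(-2)$-curve outside the branch locus is disjoint from it, since the branch locus has class $3\kappa$. The hexagon is ample on $Y_0$, so such a curve would be some $e_s$, which is absurd. Disjointness follows from the list of the points $P_s$.

Let $k=4$. A side of the hexagon meets two $(-2)$-curves, and $e_s$ meets three. The set $\cE_\Gamma$ is the orbit of $\Gamma$ under the reflections in the $(-2)$-curves, and $\Gamma$ is its only member which is nonnegative on all of them. So the ten orbits are distinct, and they contain $6\cdot4+4\cdot8=56=|\cE|$ classes.
\end{proof}

In particular, the $(-2)$-curves of $X$ are the ramification curves over those of $Y$.

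\section{Even and odd divisors}

\subsection{Direct images of even divisors}
Let $\Lambda\subset\Pic X$ be the subgroup generated by $\pi^*\Pic Y$ and $\cR$. It consists of the even classes. Put $R_0=0$, and for $I\in\{A,B,C\}$ let $R_I$ be the sum of the eight curves $\sZ_i$ with $\sZ\ne I$. By the construction of bidouble covers, there are divisors $L_I$ on $Y$ with $2L_I=[R_I]$ and a decomposition into $G$-eigenspaces
\[
\CC(X)=\bigoplus_{I\in\{0,A,B,C\}}\CC(Y)\,u_I,\qquad \dv u_I=R_I-\pi^*L_I.
\]
Let $r_{I,Z}\in\{0,1\}$ be the coefficient of $Z$ in $R_I$. Given $D=\pi^*M+\sum_{Z\in\cR}n_ZZ$, put
\begin{equation}\label{eq:MI}
M_I=M-L_I+\sum_{Z\in\cR}\Bigl\lfloor\frac{n_Z+r_{I,Z}}2\Bigr\rfloor\bar Z,\qquad S_I=\sum_{n_Z+r_{I,Z}\text{ odd}}Z.
\end{equation}
The first assertion below is a special case of Coughlan's formula \cite[Theorem~2.1]{Cou}.

\begin{proposition}\label{prop:push}
We have $\pi_*\cO_X(D)\simeq\bigoplus_I\cO_Y(M_I)$. Moreover, $D=\pi^*M_I+S_I$, and these four are the only expressions of $D$ as a pullback plus a sum of distinct ramification curves.
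\end{proposition}
\begin{proof}
The divisor $\pi^*M+\sum n_ZZ$ is $G$-invariant, so $\pi_*\cO_X(D)$ is the sum of its eigensheaves. For $\xi\in\CC(Y)^*$, we have an equality of divisors
\[
\dv(\xi u_I)+\pi^*M+\sum n_ZZ=\pi^*(\dv\xi+M_I)+S_I.
\]
The right side is effective over an open subset of $Y$ exactly when $\dv\xi+M_I$ is effective there. This gives the decomposition and the four expressions. A function with $G$-invariant divisor is an eigenfunction, hence of the form $\xi u_I$. So there are no other expressions.
\end{proof}

Let $\Omega$ be the set of sums $S$ of distinct ramification curves with $[S]\in2\Pic Y$. It is a vector space over $\ZZ/2$ under addition modulo $2$. The map
\[
\Omega\to\Tors\Pic X,\qquad S\mapsto\tau(S):=S-\pi^*\bigl(\tfrac12[S]\bigr)
\]
is a homomorphism. By Proposition~\ref{prop:push}, its kernel is $\{R_0,R_A,R_B,R_C\}$.

\begin{proposition}[cf.\ {\cite[Section~3]{Al}}]\label{prop:index}
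The map $\tau$ is surjective. If $k\le3$, then $\Lambda=\Pic X$ and $[\Lambda]=\Pic Y$. If $k=4$, then $\Lambda$ has index $2$ in $\Pic X$, and
\[
[\Lambda]=\{M\in\Pic Y:(M.\,e_1+e_2+e_3+e_4)\text{ is even}\}.
\]
\end{proposition}
\begin{proof}
The lattice $[\Lambda]$ is spanned by $2\Pic Y$ and the branch curves, and the hexagon spans $\Pic Y_0$. If $k\le3$, each $P_s$ lies on a branch curve through no other $P_t$, so $e_s\in[\Lambda]$. If $k=4$, the six curves $\bar\sZ_1,\bar\sZ_2$ contribute the six classes $e_s+e_t$. This determines $[\Lambda]$.

It follows that $\dim\Omega=12-\dim([\Lambda]/2\Pic Y)$ equals $8-k$ for $k\le3$, and $5$ for $k=4$. By \eqref{eq:tors}, $\tau$ is surjective, so $\Lambda$ contains the torsion. Since $[\Pic X]$ and $\Pic Y$ are both unimodular, $[\Lambda]$ has the same index in each.
\end{proof}

\subsection{Odd divisors and their numerical classes}
In this subsection $k=4$. The classes
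\[
\tau_A=\tau(A_1+A_2+B_1+B_2),\quad\tau_B=\tau(B_1+B_2+C_1+C_2),\quad\tau_C=\tau(C_1+C_2+A_1+A_2)
\]
are nonzero, and their sum is zero.

\begin{lemma}\label{lem:restriction}
For $i\in\{0,3\}$, the torsion classes which are trivial on $\sZ_i$ are $0$ and $\tau_\sZ$.
\end{lemma}
\begin{proof}
The configuration is combinatorially symmetric under cyclic permutation of the letters and under exchange of the indices $0$ and $3$, so we treat $A_0$. Let $S\in\Omega$. Adding $R_B$ if necessary, assume that $S$ does not contain $A_0$. The double cover $A_0\to\bar A_0$ is ramified at the four points cut out by $B_3,C_1,C_2,C_3$. Hence $\tau(S)|_{A_0}$ is trivial if and only if $S$ contains all or none of these four curves. In particular $\tau_A|_{A_0}$ is trivial.

Conversely, suppose that $\tau(S)|_{A_0}$ is trivial. Adding $R_A$ if necessary, assume that $S$ contains none of the four curves. The numbers $([S].e_s)$ are even, so $S$ contains all or none of $A_1,A_2,B_1,B_2$. The intersections of $[S]$ with $\sh,\bar B_0,\bar C_0$ are also even, which excludes $A_3,B_0,C_0$ in turn. Thus $S=0$ or $S=A_1+A_2+B_1+B_2$.
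\end{proof}

Put $\theta_s=\frac12(e_1+e_2+e_3+e_4)-e_s$. These four classes are congruent modulo $[\Lambda]$.

\begin{proposition}\label{prop:odd}
Let $D$ be odd.
\begin{enumerate}
\item The restriction of $D$ to each of the six elliptic curves $\sZ_0,\sZ_3$ is nontrivial.
\item We have $[D]\in\theta_1+[\Lambda]$. In particular, $(D.E_s)$ is odd for every $s$, and $([D].\,e_1+e_2+e_3+e_4)$ is odd.
\end{enumerate}
\end{proposition}
\begin{proof}
The group $G$ acts trivially on $\Lambda$. Hence $\rho(g)=g^*D-D$ defines a homomorphism $G\to\Tors\Pic X$. Since $g_\sZ$ fixes $\sZ_0$ pointwise, Lemma~\ref{lem:restriction} gives $\rho(g_\sZ)\in\{0,\tau_\sZ\}$. The three values add up to zero. So either $\rho=0$, or $\rho(g_\sZ)=\tau_\sZ$ for all $\sZ$.

Suppose $\rho=0$. The point $A_0\cap B_3$ is fixed by $G$. Normalizing the isomorphisms $g^*\cO_X(D)\simeq\cO_X(D)$ to be the identity on the fiber at this point, we get a $G$-linearization. An eigenvector in the space of rational sections then has a $G$-invariant divisor. Such a divisor is a combination of pullbacks and ramification curves, contrary to $D\notin\Lambda$. Therefore
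\[
g_\sZ^*D-D=\tau_\sZ\qquad(\sZ=A,B,C).
\]
The involution $g_B$ preserves $A_0$ and $A_3$, and $\tau_B$ is nontrivial on both. So $D$ is nontrivial on both, and (1) follows by symmetry.

The nonzero cosets of $[\Lambda]$ in its dual lattice are represented by $e_1$, $\frac12\sum e_s$ and $\theta_1$. Changing $D$ by an even class, we may assume that $[D]$ is one of these. The second has square $-1$ and $\kappa$-degree $2$, which violates $D^2\equiv(D.K_X)\pmod2$.

Suppose $[D]=e_1$. Then $\eta=E_1-2D$ is torsion, and $D$ has degree $0$ on $A_0$. Since $g_B$ acts as $-1$ on $\Pic^0A_0$ and $E_1$ is disjoint from $A_0$, we have
\[
\tau_B|_{A_0}=-2D|_{A_0}=\eta|_{A_0}.
\]
By Lemma~\ref{lem:restriction}, $\eta\in\{\tau_B,\tau_C\}$. In the same way, $B_0$ and $C_0$ give $\eta\in\{\tau_C,\tau_A\}$ and $\eta\in\{\tau_A,\tau_B\}$. This is impossible, and (2) follows.
\end{proof}

\section{Main formula and its verification}

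\subsection{The formula for even divisors}
We begin with an explicit form of the Zariski decomposition on $Y$. We will also need it for non-integral classes.

\begin{lemma}\label{lem:Zariski}
Let $W\in\Pic Y\otimes\QQ$ be nonnegative on the $(-2)$-curves. Then $W$ is pseudoeffective if and only if $P(W)$ is nef. In this case $P(W)$ is the positive part of $W$, and the connected components of the negative part are the nonzero divisors among
\[
Q_\Gamma:=\sum_{e\in\cE_\Gamma}q_e(W)\,e\qquad(\Gamma\text{ a $(-1)$-curve}).
\]
The classes occurring in a nonzero $Q_\Gamma$ are either $\Gamma$ alone, or $\Gamma$ and $\Gamma+N$ for one $(-2)$-curve $N$. Moreover, $-Q_\Gamma^2=\sum_{e\in\cE_\Gamma}q_e(W)^2$.
\end{lemma}
\begin{proof}
If $P(W)$ is nef, then $W$ is clearly pseudoeffective. Conversely, let $W=P+Q$ be the Zariski decomposition. The support of $Q$ is negative definite. Hence its $(-1)$-curves are disjoint, and $(\Gamma.N)\le1$ for a $(-1)$-curve $\Gamma$ and a $(-2)$-curve $N$ in it. It contains no chain $\Gamma,N,\Gamma'$ or $N,\Gamma,N'$, because $\Gamma+N+\Gamma'$ and $N+2\Gamma+N'$ would have square zero. By Lemma~\ref{lem:curves}, each connected component of $Q$ is therefore $a\Gamma$, $bN$, or $a\Gamma+bN$ with $(\Gamma.N)=1$.

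For $N$ in the support we have $(Q.N)=(W.N)\ge0$. This excludes the second type. In the third type it gives $a\ge2b$, and the component equals $(a-b)\Gamma+b(\Gamma+N)$, where $\Gamma$ and $\Gamma+N$ are orthogonal. Thus $Q$ is a positive combination of pairwise orthogonal classes $e\in\cE$ with $(P.e)=0$. The coefficient of such an $e$ is $-(W.e)$.

Distinct classes $e,e'\in\cE$ satisfy $(e.e')\ge0$, since $e-e'$ lies in the negative definite lattice $\kappa^\perp$. So $(W.e')\ge0$ for all the remaining $e'\in\cE$, and $Q=\sum q_e(W)e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
Subtracting a curve on which a divisor has negative degree does not change $h^0$. Hence, on both $X$ and $Y$,
\begin{equation}\label{eq:circ}
h^0(D)=h^0(D^\circ),\qquad (D^\circ.N)\ge0\ \text{ for every $(-2)$-curve }N.
\end{equation}
Let $M\in\Pic Y$. If $P(M^\circ)$ is not nef, then $h^0(M)=0$ by Lemma~\ref{lem:Zariski}. Otherwise the integral class $P(M^\circ)$ is the positive part of $M^\circ$, so it has the same $h^0$. This number is $\chi(P(M^\circ))$ by Kawamata--Viehweg vanishing, as $\kappa$ is nef and big. Thus $h^0(M)=\phi(M)$. Now apply Propositions~\ref{prop:push} and~\ref{prop:index}.
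\end{proof}

For $K_X^2=6$, we translate the result into the truncated symmetric coordinates $\bigl(d\mid(a\ \alpha)\ (b\ \beta)\ (c\ \gamma)\bigr)$ of \cite{AO} and \cite[Section~2]{Cho}, which determine $D$. Here $d,a,b,c$ are the intersection numbers of $D$ with $K_X,A_0,B_0,C_0$, and $\alpha,\beta,\gamma\in(\ZZ/2)^2$ record the torsion parts of the restrictions to $A_0,B_0,C_0$. As in \cite[Section~3.1]{Cho}, consider the sets
\begin{align*}
\mathcal S_\sZ(00)&=\{0,\ \sZ_1+\sZ_2+\sZ_3\},&\mathcal S_\sZ(01)&=\{\sZ_1,\ \sZ_2+\sZ_3\},\\
\mathcal S_\sZ(11)&=\{\sZ_2,\ \sZ_1+\sZ_3\},&\mathcal S_\sZ(10)&=\{\sZ_3,\ \sZ_1+\sZ_2\}.
\end{align*}
Put $\ell=\frac13(d+a+b+c)$ and
\[
\psi(n;x_1,x_2,x_3)=\sum_{J\subset\{1,2,3\}}(-1)^{|J|}\binom{\bigl(n+2-\sum_{j\in J}(n+1-x_j)_+\bigr)_+}{2}.
\]

\begin{corollary}\label{cor:primary}
On a primary Burniat surface,
\[
h^0(D)=\sum_S\psi\Bigl(\frac{\ell-|S|}2;\Bigl\lceil\frac{a-(S.A_0)}2\Bigr\rceil,\Bigl\lceil\frac{b-(S.B_0)}2\Bigr\rceil,\Bigl\lceil\frac{c-(S.C_0)}2\Bigr\rceil\Bigr).
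\]
The sum is over the four divisors $S\in\mathcal S_C(\alpha)+\mathcal S_A(\beta)+\mathcal S_B(\gamma)$ whose number of components $|S|$ is congruent to $\ell$ modulo $2$.
\end{corollary}
\begin{proof}
By \cite[Table~1]{Cho}, the torsion coordinates of $D-S$ vanish. Comparing coordinates, we get
\[
D-S=\tfrac{\ell-|S|}2\,\pi^*\sh-\sum_\sZ(D-S\,.\,\sZ_0)\,\sZ_0.
\]
So the four classes $M_I$ are the classes $n\sh-x_1\bar A_0-x_2\bar B_0-x_3\bar C_0$, with $n,x_j$ as in the statement. The sections of such a class have a basis of ternary monomials of degree $n$ whose $j$-th exponent is at most $n-x_j$. By inclusion--exclusion, $\psi$ counts these monomials.
\end{proof}

\begin{example}
The divisor $\bigl(14\mid(4\ 01)\ (3\ 11)\ (0\ 01)\bigr)$ is used in \cite[Section~5]{Cho} to construct an Ulrich bundle. Its $h^0$ is
\[
\psi(2;2,1,0)+\psi(1;1,0,-1)+2\psi(1;1,1,-1)=2+2+2=6,
\]
in agreement with the value found there.
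\end{example}

\subsection{Reduced forms of odd divisors}
For the rest of this section $k=4$. Let $N_{st}\in\cR$ be the $(-2)$-curve over the branch curve through $P_s$ and $P_t$. By Lemma~\ref{lem:curves}, the effective cone of $X$ is spanned by sixteen negative curves: the six elliptic curves $\sZ_0,\sZ_3$, the six curves $N_{st}$, and the four curves $E_s$.

We view $st$ as an edge of the complete graph on $\{1,2,3,4\}$. The curve $E_s$ meets the three curves $N_{st}$, with $(E_s.N_{st})=2$, and meets no other negative curve. The $(-2)$-curves meeting $\sZ_0$ also meet $\sZ_3$, and they correspond to two opposite edges. We call these edges the \emph{pair} of $\sZ$. The pairs of $A,B,C$ are $\{14,23\}$, $\{12,34\}$, $\{13,24\}$. Each vertex lies on exactly one edge of each pair. Three edges, one from each pair, form a triangle or a star.

Consider the nef classes $f_0=2\sh-\sum e_s$ and $f_3=2\sh'-\sum e_s$. They are orthogonal to the $(-2)$-curves, with $f_0^2=f_3^2=0$ and $(f_0.f_3)=4$. If $\{st,uv\}$ is the pair of $\sZ$, then
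\[
f_i=2\bar\sZ_i+\bar N_{st}+\bar N_{uv}\quad(i=0,3),\qquad 2\kappa=f_0+f_3,\qquad 2e_s=\kappa-\sum_{t\ne s}\bar N_{st}.
\]
For an odd divisor $D$ with $w=w(D)$, put
\[
x=\tfrac12(w.f_0),\qquad y=\tfrac12(w.f_3),\qquad m_{st}=(D.N_{st}),\qquad d_s=\sum_{t\ne s}m_{st}.
\]
Let $\sigma_\sZ$ be the sum of the two numbers $m_{st}$ in the pair of $\sZ$. Then
\begin{equation}\label{eq:degrees}
(w.\bar\sZ_0)=x-\tfrac12\sigma_\sZ,\qquad(w.\bar\sZ_3)=y-\tfrac12\sigma_\sZ,\qquad(w.e_s)=\tfrac12(x+y-d_s).
\end{equation}
By Proposition~\ref{prop:odd}\,(2), $x$, $y$ and $(w.e_s)$ are integers, while $(w.\bar\sZ_0)=(D.\sZ_0)-\frac12$. Hence
\begin{equation}\label{eq:parity}
\sigma_\sZ\text{ is odd},\qquad d_s\equiv x+y\pmod2.
\end{equation}
In particular, exactly three of the $m_{st}$ are odd. Since $2w=yf_0+xf_3-\sum m_{st}\bar N_{st}$, formula \eqref{eq:RR} becomes
\begin{equation}\label{eq:chi}
\chi(D)=\tfrac34+\tfrac12w^2=xy-\sum\bigl\lfloor m_{st}^2/4\bigr\rfloor.
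\end{equation}
Replacing $D$ by $K_X-D$ changes the signs of $w,x,y$ and the $m_{st}$.

\begin{definition}
An odd divisor $D$ is of \emph{reduced form} if $w(D)$ is nef. By \eqref{eq:degrees} and \eqref{eq:parity}, this means
\begin{equation}\label{eq:reduced}
m_{st}\ge0,\qquad\sigma_\sZ\le2\min\{x,y\}-1,\qquad d_s\le x+y
\end{equation}
for all $s,t,\sZ$. In this case $x,y\ge1$. We call $D$ \emph{basic} if moreover $x=y=1$.
\end{definition}

For a basic divisor, $\sigma_\sZ=1$ and $d_s\le2$. So $m_{st}$ is $1$ on a triangle and $0$ elsewhere. Equivalently, $[D]=\kappa+\theta_s$, where $s$ is the vertex outside the triangle. By \eqref{eq:tors} and Proposition~\ref{prop:odd}, there are $4\cdot8=32$ basic classes. They satisfy $D^2=(D.K_X)=3$ and $\chi(D)=1$.

The next lemma adapts the reduction procedure of \cite{Al,Cho}.

\begin{lemma}\label{lem:trim}
If $D$ is odd and effective, then $D=D'+T$, where $D'$ is of reduced form, $T$ is a sum of negative curves, and $h^0(D')=h^0(D)$. In particular, $D$ has $x,y\ge1$.
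\end{lemma}
\begin{proof}
Suppose that $(w(D).[\Gamma])<0$ for a negative curve $\Gamma\subset X$. If $\Gamma$ is elliptic, then $D|_\Gamma$ has degree at most $0$, and it is nontrivial by Proposition~\ref{prop:odd}. If $\Gamma$ is rational, then $(D.\Gamma)<0$; for $\Gamma=E_s$ we use here that $(D.E_s)$ is odd. In both cases $H^0(\cO_\Gamma(D))=0$, so $h^0(D-\Gamma)=h^0(D)$. We repeat this step. The process stops, since the degree with respect to an ample divisor drops and remains nonnegative. The last assertion holds because $f_0$ and $f_3$ are nef.
\end{proof}

To control $h^1$, we subtract curves of a different kind. We say that subtracting a negative curve $\Gamma$ from an odd divisor $D$ is \emph{allowed} if $\Gamma$ is elliptic and $(D.\Gamma)\ge0$, or if $\Gamma$ is rational and $(D.\Gamma)\ge-1$. By Proposition~\ref{prop:odd}\,(1), we then have $H^1(\cO_\Gamma(D))=0$, and so
\begin{equation}\label{eq:h1}
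h^1(D)\le h^1(D-\Gamma).
\end{equation}
Table~\ref{table:moves} describes these subtractions in coordinates.

\begin{table}[ht]
\[
\begin{array}{c|c|l}
\Gamma&\text{allowed if}&\text{effect of }D\mapsto D-\Gamma\\ \hline
\sZ_0&\sigma_\sZ\le2x+1&y\text{ and both $m_{st}$ in the pair of $\sZ$ drop by }1\\
\sZ_3&\sigma_\sZ\le2y+1&x\text{ and both $m_{st}$ in the pair of $\sZ$ drop by }1\\
N_{st}&m_{st}\ge-1&m_{st}\text{ rises by }2\\
E_s&d_s\le x+y+2&x,y\text{ drop by }1;\text{ the three $m_{st}$ at $s$ drop by }2
\end{array}
\]
\caption{Subtracting a negative curve}\label{table:moves}
\end{table}

\begin{proposition}\label{prop:descent}
From any odd divisor of reduced form, one can reach a basic divisor by a sequence of allowed subtractions.
\end{proposition}
\begin{proof}
Let $D$ be of reduced form and not basic. It suffices to reach a reduced form with smaller $x+y$. We use only \eqref{eq:parity}, \eqref{eq:reduced} and Table~\ref{table:moves}. These are symmetric under permutations of the vertices and under exchange of $x$ and $y$. So we assume $x\le y$, and then $y\ge2$.

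In Cases 1--3 we suppose that $\sigma_\sZ\le2y-3$ for all $\sZ$. This is automatic if $x<y$.
\begin{description}
\item[Case 1] Both numbers in the pair of some $\sZ$ are positive.

Subtract $\sZ_0$. Then $x+y$ and every $d_s$ drop by $1$, and no pair sum increases. So \eqref{eq:reduced} still holds.

\item[Case 2] Some edge $st$ has $m_{st}=0$ and $d_s,d_t<x+y$.

By parity, $d_s,d_t\le x+y-2$. Subtract $\sZ_0$, where $st$ belongs to the pair of $\sZ$, and then subtract $N_{st}$. Now $m_{st}=1$, the positive number on the opposite edge has dropped by $1$, and so has $y$. The pair sums are unchanged. The numbers $d_s,d_t$ rise by $1$, and the other two drop by $1$. So \eqref{eq:reduced} still holds.

\item[Case 3] Neither Case 1 nor Case 2 applies.

Each pair has exactly one positive number, so the positive edges form a star or a triangle. In a star, the leaves have smaller $d_s$ than the center, and Case 2 would apply. So they form a triangle, say on $\{1,2,3\}$. As $d_4=0$ and Case 2 does not apply, $d_1=d_2=d_3=x+y$. Hence $m_{12}=m_{13}=m_{23}=m:=\frac12(x+y)$, which is odd and at least $3$.

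Subtract $N_{14}$ and then $E_1$. The resulting divisor has
\[
(x-1,\,y-1),\qquad(m_{12},m_{13},m_{23})=(m-2,m-2,m),\qquad m_{s4}=0.
\]
It is of reduced form if $m\le2x-3$. Otherwise $m=2x-1$, $y=3x-2$ and $x\ge2$. We then go on to subtract $A_0$, $N_{14}$, $A_0$, in this order. The degrees on these curves at the time of subtraction are $0,-1,0$, so all three steps are allowed. We arrive at
\[
(x-1,\,3x-5),\qquad m_{12}=m_{13}=m_{23}=2x-3,\qquad m_{s4}=0,
\]
which is of reduced form.
\end{description}

It remains to treat $x=y\ge2$ when some pair is \emph{full}, that is, has sum $2x-1$. We have $\sum\sigma_\sZ=\frac12\sum d_s\le4x<3(2x-1)$, so at most two pairs are full.
\begin{description}
\item[Case 4] All numbers in the full pairs are positive.

Subtract $\sZ_0$ for one full pair. If there is a second full pair, subtract its curve $\sZ_3$ as well. This is allowed, since $2x-1\le2(y-1)+1$. All pair sums are now at most $2x-3$, and every $d_s$ has dropped by as much as $x+y$. So \eqref{eq:reduced} holds.

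\item[Case 5] Some full pair contains a zero, say $m_{12}=2x-1$ and $m_{34}=0$.

Since $d_1,d_2$ are even and at most $2x$, we have $m_{13}+m_{14}=m_{23}+m_{24}=1$. The pair sums are odd, so we may assume $m_{13}=m_{23}=1$ and $m_{14}=m_{24}=0$. Subtract $N_{14}$, $E_1$, $N_{13}$, in this order. The degrees at the time of subtraction are $0,-1,-1$. We arrive at
\[
(x-1,\,x-1),\qquad(m_{12},m_{13},m_{23})=(2x-3,1,1),\qquad m_{s4}=0,
\]
which is of reduced form.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
(1) Suppose first that $D$ is basic. Subtracting $A_0$ is allowed, and $D-A_0$ has $y=0$ and $|m_{st}|\le1$. By Lemma~\ref{lem:trim}, neither $D-A_0$ nor $K_X-D+A_0$ is effective. By \eqref{eq:chi}, $\chi(D-A_0)=0$. Hence $h^1(D-A_0)=0$, and \eqref{eq:h1} gives $h^1(D)=0$. Also $h^2(D)=0$ by Lemma~\ref{lem:trim}, so $h^0(D)=1$.

For any $D$ of reduced form, Proposition~\ref{prop:descent} and \eqref{eq:h1} now show that $h^1(D)=0$ and that $D$ is effective. The latter implies $h^2(D)=0$.

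(2) By Lemma~\ref{lem:trim} and Proposition~\ref{prop:descent}, an effective odd class is a basic class plus a sum of negative curves. By Proposition~\ref{prop:push}, an effective even class is $\pi^*M_I+S_I$ with $M_I$ effective for some $I$. It suffices to write $M_I$ as a sum of negative curves of $Y$. Removing fixed negative curves, we may assume that $M_I$ is nef.

On a del Pezzo surface of degree $2$, a nef class is effective, hence a sum of $(-1)$-curves \cite[Corollary~3.3]{BP}. In lattice terms, an integral class which is nonnegative on $\cE$ is a sum of elements of $\cE$. This applies to $M_I$, and each element of $\cE$ is a sum of negative curves by Lemma~\ref{lem:curves}. So the $48$ classes generate.

A negative curve is the only member of its linear system, so its class is indecomposable. Suppose that a basic class $D$ is decomposable. Then $D=D'+T$, with $D'$ basic and $T$ a nonzero sum of negative curves. As $(T.K_X)=0$, every component $N$ of $T$ is a $(-2)$-curve. Then $(D.N)\le1-2<0$, a contradiction.
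\end{proof}

\subsection{The formula for odd divisors}
We now know that $h^0(D)=\chi(D')$ in Lemma~\ref{lem:trim}. It remains to evaluate this number without carrying out the reduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
By \eqref{eq:circ} we may assume $D=D^\circ$, so that $W=w(D)$. If $D$ is effective, then $W$ is pseudoeffective by Lemma~\ref{lem:trim}. By Lemma~\ref{lem:Zariski}, this settles the case where $P(W)$ is not nef.

Assume that $P=P(W)$ is nef, and write $W=P+Q$ with $Q=\sum Q_\Gamma$ as in Lemma~\ref{lem:Zariski}. Let $\delta_\Gamma$ be the fractional part of $-\frac12Q_\Gamma^2$. By \eqref{eq:chi}, the expression in the theorem is $\Phi_+$, where
\[
\Phi=\chi(D)+\sum_\Gamma\bigl\lfloor-\tfrac12Q_\Gamma^2\bigr\rfloor=\tfrac34+\tfrac12P^2-\sum_\Gamma\delta_\Gamma.
\]
We show that $h^0(D)\ge\Phi$ always, and that $h^0(D)\le\Phi$ if $D$ is effective. Together these give $h^0(D)=\Phi_+$.
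\begin{description}
\item[Step 1] The lower bound.

If $\Gamma$ is a side of the hexagon, the nonzero coefficients $q_e(W)$ in $Q_\Gamma$ lie in $\frac12+\ZZ$. Let $U_\Gamma$ be half the sum of the corresponding classes $e$. Each of them contributes $\frac18$ to $\delta_\Gamma$, so $\delta_\Gamma\le\frac14$.

If $\Gamma=e_s$, the coefficients $q_e(W)$ are integers. If the multiplicity of the curve $e_s$ in $Q$ is odd, then $\delta_\Gamma=\frac12$ and we put $U_\Gamma=e_s$. Otherwise $\delta_\Gamma=0$ and we put $U_\Gamma=0$.

In all cases $\delta_\Gamma=-\frac12U_\Gamma^2$. Moreover, $Q_\Gamma-U_\Gamma$ is integral and effective, with even multiplicity along each $e_s$. So it is the numerical class of an effective divisor on $X$. Subtracting these divisors from $D$, we get an odd divisor $D_1$ with $w(D_1)=P+\sum U_\Gamma$, and $\chi(D_1)=\Phi$. As $w(D_1)$ is pseudoeffective, $K_X-D_1$ has $x\le0$. By Lemma~\ref{lem:trim}, $h^2(D_1)=0$. Hence $h^0(D)\ge h^0(D_1)\ge\Phi$.

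\item[Step 2] The shape of the fixed part.

Let $D$ be effective. Write $D=D'+T$ as in Lemma~\ref{lem:trim}, and put $V=w(D')$. By Theorem~\ref{thm:vanishing}, $h^0(D)=\chi(D')\ge1$. So $V$ is nef, and $V^2>0$ by \eqref{eq:chi}. For $0<F\le T$ we have $\chi(D'+F)\le h^0(D'+F)=\chi(D')$, that is,
\begin{equation}\label{eq:fixed}
2(V.[F])+F^2\le0.
\end{equation}
If $F^2=0$, then $(V.[F])>0$ by the Hodge index theorem, contrary to \eqref{eq:fixed}. Hence $T$ contains none of the following divisors of square zero: two adjacent elliptic curves, a chain $\sZ_0+N_{st}+\sZ_3$, or $N_{st}+E_s+N_{su}$ with $t\ne u$. It also cannot contain an elliptic curve together with both $(-2)$-curves meeting it. Indeed, their sum $F$ has $F^2=-1$, while $(V.[F])\ge\frac32$ by \eqref{eq:parity}.

Consequently, each connected component $T_j$ of $T$ is supported either on a single curve, or on one curve $N_{st}$ together with at most one elliptic curve and some of $E_s,E_t$.

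\item[Step 3] The upper bound.

Let $\bar T_j=\frac12\pi_*T_j$. This is an effective integral divisor on $Y$ with even multiplicity along each $e_s$. Since $W-\sum\bar T_j=V$ is nef, the minimality of the negative part gives $Q\le\sum\bar T_j$. Write $\bar T_j=Q_j+\Delta_j$, where $Q_j=\sum_{\Gamma\subset\bar T_j}Q_\Gamma$ and $\Delta_j\ge0$. Then $P=V+\sum\Delta_j$, and $(V+\Delta_j\,.\,Q_j)=(P.Q_j)=0$. Therefore the integer $t_j=\chi(D')-\chi(D'+T_j)$ equals
\[
t_j=\tfrac12V^2-\tfrac12(V+\Delta_j+Q_j)^2=-\tfrac12Q_j^2-\tfrac12(\Delta_j\,.\,V+P).
\]
The $T_j$ are disjoint, so $h^0(D)=\chi(D)+\sum t_j$. It thus suffices to show that the integer
\begin{equation}\label{eq:defect}
t_j-\sum_{\Gamma\subset\bar T_j}\bigl\lfloor-\tfrac12Q_\Gamma^2\bigr\rfloor=\sum_{\Gamma\subset\bar T_j}\delta_\Gamma-\tfrac12(\Delta_j\,.\,V+P)
\end{equation}
is less than $1$. Note that $(\Delta_j\,.\,V+P)\ge0$.

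By Steps 1 and 2, the sum of the $\delta_\Gamma$ is at most $\frac34$, unless $\bar T_j$ contains $f=e_s+\bar N_{st}+e_t$ and $\delta_{e_s}=\delta_{e_t}=\frac12$. In that case the sum is at most $\frac54$. The multiplicities of $e_s,e_t$ in $Q$ are then odd. Also $\bar N_{st}$ does not occur in $Q$, because $f^2=0$. Hence $\Delta_j\ge f$. Since $(V.f)$ is an integer, positive by the Hodge index theorem, \eqref{eq:defect} is at most $\frac54-\frac12<1$.\qedhere
\end{description}
\end{proof}

\begin{example}
Let $[D]=n\sh+\theta_4$ with $n\ge2$. Then $D=D^\circ$, $P=(n-\frac32)\sh$, and $Q=\frac12(\bar A_0+\bar B_0+\bar C_0)+e_1+e_2+e_3$. All the integer parts vanish, so $h^0(D)=\bigl(\frac12n(n-3)\bigr)_+$. The case $n=2$ shows that the truncation at zero in Theorem~\ref{thm:main}\,(2) is needed.
\end{example}

\section{Application to Ulrich bundles}\label{sec:Ulrich}

Let $X$ again be any Burniat surface. By Serre duality, Ulrich line bundles $\cO_X(D_1+H)$ correspond to pairs of cohomologically trivial divisors $D_1,D_2$ with
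\begin{equation}\label{eq:Ulrich}
D_1+D_2=K_X+H.
\end{equation}
There are none if $K_X^2=6$, by \cite[Theorem~1.2]{Cho}. The three propositions below therefore prove Theorem~\ref{thm:Ulrich}. As in \cite{Cho,AC}, we use that a very ample divisor has degree at least $2$ on each elliptic curve. The first proof follows the strategy of \cite[Section~5]{Cho}.

\begin{proposition}
If $K_X^2=5$, then $X$ has no Ulrich line bundle with respect to any very ample divisor.
\end{proposition}
\begin{proof}
Here $Y$ is the del Pezzo surface of degree $5$. Its ten $(-1)$-curves add up to $2\kappa$, and all except $e_1$ lie under elliptic ramification curves. Its nef cone is spanned by the fiber classes of its five conic bundles and by five classes $\nu$ with $\nu^2=1$ and $(\nu.\kappa)=3$. Each conic bundle has three singular fibers, and any two conic bundles contract at least three common $(-1)$-curves.
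\begin{description}
\item[Step 1] If $D$ is cohomologically trivial and $d=(D.K_X)\ge8$, then $D$ is nef, and $([D].f)=1$ for some fiber class $f$.

Suppose $(D.\Gamma)<0$, where $\Gamma$ is $E_1$ or an elliptic ramification curve. Since $(D.E_1)$ is even, $H^1(\cO_\Gamma(D))\ne0$ in both cases. Hence $h^2(D-\Gamma)\ne0$. This is impossible, because $(K_X-D+\Gamma\,.\,K_X)\le7-d<0$. So $D$ is nef.

As $\chi(D)=0$, we have $[D]^2=d-2\ge6$. Kawamata--Viehweg vanishing on $Y$ gives $h^0([D]-\kappa)=\chi([D]-\kappa)=0$. Nef integral classes on $Y$ are effective, so by Lemma~\ref{lem:Zariski} pseudoeffective ones are too. Thus $[D]-\kappa$ is negative on some generator of the nef cone. The Hodge index theorem excludes $([D].\nu)\le2$ and $([D].f)=0$. So $([D].f)=1$ for some $f$.

\item[Step 2] Suppose that \eqref{eq:Ulrich} holds, with $(D_1.K_X)\ge(D_2.K_X)$. Summing $[H]$ over the ten $(-1)$-curves gives $2(H.K_X)\ge19$. Hence $(D_1+D_2\,.\,K_X)\ge15$, and $(D_1.K_X)\ge8$. By Step 1, $D_1$ is nef and $([D_1].f)=1$ for some fiber class $f$.

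If $(D_2.K_X)\ge8$, then also $D_2$ is nef and $([D_2].f')=1$ for some fiber class $f'$. Choose a $(-1)$-curve $\Gamma\ne e_1$ contracted by both conic bundles. Then $([H].\Gamma)\le1+1-1=1$, a contradiction.

So $(D_2.K_X)\le7$. Put $W=w(D_2)$, $u=(W.\kappa)\le\frac92$ and $v=(W.f)$. By \eqref{eq:Ulrich}, $v=([H].f)$. A singular fiber not containing $e_1$ shows that $v\ge4$. The orthogonal complement of $\kappa$ and $f$ is negative definite, so
\[
W^2\le uv-\tfrac54v^2\le-2.
\]
But $\chi(D_2)=0$ and \eqref{eq:RR} give $W^2=-\frac34$, a contradiction.\qedhere
\end{description}
\end{proof}

The next construction uses two fibrations. It is modelled on the usual construction of Ulrich line bundles on a product of curves (cf.\ \cite{Be}).

\begin{proposition}
Let $K_X^2=6-k\le4$. Put
\[
F_3=B_1+C_0,\qquad F_4=C_1+A_0,\qquad F_3'=C_2+A_3,\qquad F_4'=B_2+C_3,
\]
and let $f=\sh-e_1$, $f'=\sh'-e_2$. For $n\ge3$, define
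\begin{align*}
D_1&=A_3+B_3+C_3+\sum_{3\le s\le k}F_s+\pi^*(\sh-\sh'+nf),\\
D_2&=A_0+B_0+C_0+\sum_{3\le s\le k}F'_s+\pi^*(\sh'-\sh+nf').
\end{align*}
Then $H=D_1+D_2-K_X$ is very ample, and $\cO_X(D_1+H)$ is Ulrich with respect to $H$.
\end{proposition}
\begin{proof}
The classes $f,f'$ are fiber classes of conic bundles on $Y$, so they are nef. For $3\le s\le k$ we have $[F_s]=f-e_s$ and $[F'_s]=f'-e_s$. With $t=2n+k-2$, this gives
\[
[D_1]=\sh+tf-\sum_{s\ge3}e_s,\qquad[D_2]=\sh'+tf'-\sum_{s\ge3}e_s.
\]
It follows that $\chi(D_1)=\chi(D_2)=0$ and $([D_1].f)=([D_2].f')=1$.
\begin{description}
\item[Step 1] $D_1$ and $D_2$ are cohomologically trivial.

The branch curves of nonzero $f$-degree are the six curves $\bar\sZ_2,\bar\sZ_3$, each of degree $1$. In $D_1$, the coefficient of $\sZ_3$ is $1$ and that of $\sZ_2$ is $0$. So each $S_I$ in \eqref{eq:MI} contains exactly one of $\sZ_2,\sZ_3$ for each letter, and $([S_I].f)=3$. From $[D_1]=2M_I+[S_I]$ we get
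\[
(M_I.f)=(K_Y-M_I\,.\,f)=-1.
\]
Thus $h^0(M_I)=h^2(M_I)=0$ for all $I$. By Proposition~\ref{prop:push} and $\chi(D_1)=0$, the divisor $D_1$ is cohomologically trivial.

The same argument applies to $D_2$ and $f'$. Here the branch curves of nonzero degree are, for each letter, $\bar\sZ_0$ and the one of $\bar\sZ_1,\bar\sZ_2$ which does not pass through $P_2$.

\item[Step 2] $H$ is very ample.

The class $\lambda=f+f'=\kappa+\sum_{s\ge3}e_s$ is nef, lies in $[\Lambda]$, and has $\lambda^2=4$. For $L=H-K_X$ we find
\[
[L]=\sh+\sh'+(t-2)\lambda,\qquad t-2\ge4.
\]
So $L$ is nef and $L^2\ge10$. If $H$ is not very ample, Reider's theorem \cite[Theorem~1]{Re} provides an effective divisor $F$ with
\begin{equation}\label{eq:Reider}
\bigl((L.F),F^2\bigr)\in\{(0,-1),(0,-2),(1,0),(1,-1),(2,0)\}.
\end{equation}
Since $(\lambda.[F])$ is an integer, it must be zero. A curve on $Y$ orthogonal to $\lambda$ is either some $e_s$ with $s\ge3$, or a $(-2)$-curve disjoint from these. Hence $F=\mu A_1+\sum_{s\ge3}\mu_sE_s$, where $\mu=0$ unless $\bar A_1$ passes through $P_1$ and $P_2$. The components of $F$ are disjoint, so $(L.F)=2\mu$ and $F^2=-2\mu^2-4\sum\mu_s^2$. This contradicts \eqref{eq:Reider}.\qedhere
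\end{description}
\end{proof}

\begin{proposition}
Every very ample divisor $H$ on a Burniat surface satisfies $h^1(H)=0$. Consequently, there is an Ulrich bundle of rank $2$ with respect to $H$.
\end{proposition}
\begin{proof}
Casnati \cite[Theorem~1.1]{Ca} proved that a surface with $p_g=q=0$ has an Ulrich bundle of rank $2$ with respect to any very ample $H$ with $h^1(H)=0$. So we only need the vanishing.

If $H$ is odd, it has degree at least $1$ on each of the sixteen negative curves, while $K_X$ has degree at most $2$ on them. Thus $H-\frac12K_X$ is nef, and Theorem~\ref{thm:vanishing} applies.

If $H$ is even, then $M=[H]-\kappa$ is integral. It is nonnegative on every $(-1)$-curve and positive on every negative branch curve. In particular it is nef and nonzero. By Kawamata--Viehweg vanishing on $X$, it suffices to show that $M^2>0$.

Suppose $M^2=0$. By the base point free theorem, $M$ is a positive multiple of the fiber class $f$ of a conic bundle on $Y$. The branch locus has $f$-degree $6$, and each side of the hexagon has positive $f$-degree. Hence $(\bar A_1.f)=(\bar B_1.f)=0$. So these two curves are not negative, which means that they pass through no $P_s$. Then $(\bar A_1+\bar B_1)^2=2$, which is impossible for a divisor contained in fibers.
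\end{proof}

\end{document}
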